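# Weak-field law for the polaron photocurrent in conjugated polymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photogeneration of polaron pairs below their formation energy $2E_p$ has been predicted to give a current with $\ln I\sim -E^{-2/3}$ in an electric field $E$. We treat an interacting electron and hole on a quantum lattice without assuming a tunnelling path. Below the zero-field absorption edge we prove that $\ln I=-S(\omega)/eE+o(1/E)$ for any coupling, phonon frequency and dimension, where $S$ is fixed by the energy of one polaron at imaginary momentum. The same exponent bounds the current at all photon energies below $2E_p$, which excludes the $E^{-2/3}$ law. In the adiabatic limit we obtain $S$ in closed form. It is smaller than the Franz-Keldysh exponent and does not contain the polaron mass.

---

A photon whose energy is too small to make two free carriers can still produce a current if an electric field $E$ supplies the remainder. The field dependence of this current indicates what has tunnelled. A rigid lattice gives the Franz-Keldysh law $\ln I\sim-1/E$ [1]. In conjugated polymers, however, carriers are self-trapped [2], and quantum fluctuations of the lattice permit absorption inside the band gap even at zero field [3,4].

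In a non-degenerate polymer such as polydiacetylene (PDA) the singly charged carriers are polarons. Three energies then matter: the band gap $2\Delta_0$, the energy $2E_p$ of two distant polarons, and the zero-field absorption edge $E_X\le 2E_p$. If electron and hole bind, $E_X$ is the energy of the relaxed exciton. The PDA data quoted in Ref. [5] show a gap of 2.4 eV, an exciton at 2 eV, and photocurrent down to 0.8 eV.

Horovitz and Pazy [5] observed that dragging heavy polarons under the barrier is very costly. They proposed that two shallow deformations appear far apart, after which the photon moves an electron from one to the other. With $\hbar=1$, $F=eE$, Fermi velocity $v_F$ and $\xi=v_F/\Delta_0$, their result for $\omega<2E_p$ is

$$\ln I\simeq-4\Big(1-\frac{\omega}{2\Delta_0}\Big)\Big(\frac{\Delta_0}{F\xi}\Big)^{2/3}.\tag{1}$$

They expected the mechanism to operate in higher dimensions as well.

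Combined lattice and electron tunnelling is familiar from the field ionization of deep centres [6]. It has also been noted that the lattice barrier for displacing a polaron stays bounded at large distance [7], and that a polaron sheds part of its phonon cloud inside a barrier [8]. For Mott insulators, tunnelling exponents have been expressed through excitation energies at imaginary momentum within the two-level Landau-Dykhne approximation [9].

Here we determine the weak-field exponent exactly for one electron-hole pair coupled to quantum phonons. We prove that an exponent of the Landau-Dykhne form holds in spite of the phonon continuum and the bound excitons, and we evaluate it in the adiabatic limit. The distant deformations of Ref. [5] do enhance the current. However, the optimal ones are deep, and Eq. (1) must be replaced by a $1/E$ law.

We begin with frozen deformations, where the origin of the difference is easy to see. This discussion is a WKB estimate and is not used in the proofs. In the two-band continuum model, a state at energy $\epsilon/2$ from the local midgap decays at the rate $\kappa_0(\epsilon)=(\Delta_0^2-\epsilon^2/4)^{1/2}/v_F$. Two wells with levels $\pm\omega_0$ are resonant with the photon at separation $(2\omega_0-\omega)/F$. The product of the two wavefunctions peaks midway, and from there to either well $\epsilon$ runs from $\omega$ to $2\omega_0$. The squared overlap is therefore

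$$\exp\Big[-\frac2F\int_\omega^{2\omega_0}\kappa_0\,d\epsilon\Big]=e^{-[S_0(\omega)-S_0(2\omega_0)]/F},\tag{2}$$

where $S_0$ is the Franz-Keldysh exponent,

$$S_0(\omega)=\frac{2\Delta_0}{\xi}f\Big(\frac{\omega}{2\Delta_0}\Big),\qquad f(y)=\arccos y-y\sqrt{1-y^2}.\tag{3}$$

Equation (1) results if $\kappa_0$ is replaced throughout by its value at the well, chosen as $(F\xi/\Delta_0)^{1/3}/\xi$. That replacement ignores the tilt of the bands between the wells. For such shallow wells $S_0(2\omega_0)/F\simeq4/3$, so they hardly change the Franz-Keldysh exponent. Deeper wells do better, at a lattice cost independent of $F$. Since the final polarons need a separation of at least $(2E_p-\omega)/F$, the best choice should be $\omega_0=E_p$.

We turn now to the quantum problem at zero temperature. The electron and hole occupy cells $x^e,x^h$ of $\mathbb Z^d$. Let $R=x^e-x^h$, and let $r=R_\parallel$ be its component along the field, which points along a lattice axis. The Hamiltonian is

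$$H_F=\varepsilon(k^e)+\varepsilon(k^h)+U(R)-Fr+\Omega N+g(\varphi_{x^e}+\varphi_{x^h}),\tag{4}$$

with $N=\sum_x a_x^\dagger a_x$ and $\varphi_x=a_x+a_x^\dagger$. The Holstein oscillators [10], of frequency $\Omega>0$, represent the local change of dimerization, which attracts both carriers. The interaction $U$ is any bounded function that vanishes at infinity, so Coulomb attraction is included. The filled band enters only through the parameters.

The dispersion and its continuation to imaginary momentum are

$$\varepsilon(k)=\varepsilon_*-\sum_{n\ne0}h_ne^{ik\cdot n},\qquad \mathcal E_0(q)=\varepsilon_*-\sum_{n\neq0}h_n\cosh qn_\parallel ,\tag{5}$$

with $\mathcal E_0(0)=\Delta_0$. We assume $h_n=h_{-n}\ge0$ and $\sum h_ne^{q|n|}<\infty$ for $q<q_0$. We consider frequencies $\omega>2\mathcal E_0(\bar q)$, where $\bar q\in(0,q_0)$ is arbitrary but fixed.

The dimerized chain has $\varepsilon(k)=[\Delta_0^2+4v_F^2\sin^2(k/2)]^{1/2}$. Expanding the root in powers of $\cos k$ shows that $h_n\ge0$. In this case $\mathcal E_0(q)\to0$ as $q\to q_0$, so every $\omega>0$ is allowed.

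Light creates the normalized state $\psi_0$ with $R=0$, no phonons and zero total momentum. We work in this momentum sector, where $E_X$ is the bottom of the spectrum of $H_0$. Let $\mu_F$ be the spectral measure of $H_F$ in $\psi_0$. The golden-rule rate, integrated over a bandwidth $w$, is proportional to

$$\Gamma(\omega)=\mu_F\big((\omega-w,\omega]\big),\qquad 0<w\le\infty .\tag{6}$$

A fixed bandwidth averages over any Stark ladder. We show below that for $\omega<E_X$ the final states are separated pairs, so that $I\propto\Gamma$ as in Ref. [5].

The exponent involves only the Hamiltonian $H_1=\varepsilon(k)+\Omega N+g\varphi_x$ of a single carrier, whose lowest energy is $E_p$. Define

$$z_q(t)=\sum_xe^{qx_\parallel}\langle x,\mathrm{vac}|e^{-tH_1}|0,\mathrm{vac}\rangle,\qquad \mathcal E(q)=-\lim_{t\to\infty}\frac{\ln z_q(t)}t,\tag{7}$$

$$S(\omega)=2\int_0^{\bar q}\big[2\mathcal E(q)-\omega\big]_+dq,\tag{8}$$

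where $[u]_+=\max(u,0)$. Thus $\mathcal E(q)$ is the polaron energy at momentum $iq$. From now on $S_0$ denotes Eq. (8) with $\mathcal E_0$ in place of $\mathcal E$. For the chain with $\xi\gg1$ it reduces to Eq. (3). We prove four statements.

**(i)** For $\omega<E_X$ and every $F>0$,

$$\Gamma(\omega)\le \exp\big[-S_0(\omega+2\Delta_0-E_X)/F\big].\tag{9}$$

**(ii)** For $\omega<E_X$ and any $g$, $\Omega$, $U$, $d$ and $w$,

$$\lim_{F\to0}F\ln\Gamma(\omega)=-S(\omega).\tag{10}$$

**(iii)** Above $E_X$ absorption can produce neutral excitons, so separated pairs must be counted directly. Give the pairs a lifetime $1/2\eta$, with $\eta\le1$ and $F\ln\eta\to0$. Let $\Pi$ project on $r\ge(2E_p-\omega)/F$. The stationary flux into that region is $J=2\eta\|\Pi(H_F-\omega-i\eta)^{-1}\psi_0\|^2$. For every $\omega<2E_p$,

$$\limsup_{F\to0}F\ln J\le-S(\omega)<0.\tag{11}$$

**(iv)** For $0\le q\le\bar q$ and $\omega<2E_p$,

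$$\mathcal E_0(q)-(\Delta_0-E_p)\le\mathcal E(q)\le\min\{E_p,\mathcal E_0(q)\},\tag{12}$$

$$S_0(\omega+2\Delta_0-2E_p)\le S(\omega)\le S_0(\omega)-S_0(2E_p).\tag{13}$$

Both upper bounds become equalities, with error $O(\Omega^{2/7})$, in the adiabatic limit $\Omega\to0$ at fixed $G=g^2/\Omega$.

For a polymer with $\xi\gg1$, taking $F\to0$ and then the adiabatic limit, the law that replaces Eq. (1) is therefore

$$\boxed{\;\ln I\simeq-\frac{2\Delta_0}{eE\xi}\Big[f\Big(\frac{\omega}{2\Delta_0}\Big)-f\Big(\frac{E_p}{\Delta_0}\Big)\Big],\qquad\omega<E_X.\;}\tag{14}$$

This agrees with Eq. (2) at $\omega_0=E_p$. The interaction $U$ affects $E_X$, but drops out of $S$ to all orders.

Statement (iv) explains why the polaron mass $M_p$ is absent. Inserting $E_p-q^2/2M_p$ into Eq. (8) would give the dragging exponent, proportional to $M_p^{1/2}(2E_p-\omega)^{3/2}$. But once this nearly flat branch meets $\mathcal E_0(q)$, the carrier leaves its deformation and moves as a bare particle. Similar unbinding is known for a pinned state in an imaginary vector potential and for self-attracting walks under a drift [11].

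We first prove (i), which needs only a Combes-Thomas estimate [12]. In all arguments about the pair we place walls at $|r|=M$, so that $H_F$ is bounded below. No constant depends on $M$, and we send $M\to\infty$ at fixed $F$. Since the hopping is bounded, the resolvents converge strongly and the spectral measures weakly. The estimates survive because $S$ and $S_0$ are continuous.

The Hermitian part of $e^{qr}H_0e^{-qr}$ is $H_0$ with $h_n$ replaced by $h_n\cosh qn_\parallel$. It differs from $H_0$ by at most $2[\Delta_0-\mathcal E_0(q)]$ in norm. The vector $\psi(s)=e^{F(t-s)r}e^{-sH_F}\psi_0$ starts at $\psi_0$ and obeys $\dot\psi=-e^{qr}H_0e^{-qr}\psi$ with $q=F(t-s)$. Hence, for $Ft\le\bar q$,

$$\|e^{-tH_F}\psi_0\|^2\le\exp\Big\{-\frac2F\int_0^{Ft}\big[E_X-2\Delta_0+2\mathcal E_0(q)\big]dq\Big\}.\tag{15}$$

Now use $\Gamma(\omega)\le e^{2t\omega}\|e^{-tH_F}\psi_0\|^2$ and minimize over $t$. This gives Eq. (9).

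Equation (9) has no unknown prefactor, so it can be applied at laboratory fields. Take $2\Delta_0=2.4$ eV, $E_X=2$ eV, $\omega=0.8$ eV, $\xi=1$ nm and $E=10^5$ V/cm, and use the continuum form (3). Equation (1) gives $e^{-65}$, whereas Eq. (9) allows at most about $e^{-147}$. At this frequency Eq. (1) exceeds the bound for all fields below $10^6$ V/cm. With $E_p=0.9\Delta_0$, the exponent in Eq. (14) is $-206$, compared with $-220$ for a rigid lattice.

The remaining proofs are more technical. They rest on expanding the imaginary-time propagator in the hopping and eliminating the phonons, following Feynman [13]. A path of one carrier has the positive hopping weight $e^{-\varepsilon_*t}\prod h_n\,ds$. A path of the pair also carries the factor $\exp\int(Fr_s-U)\,ds$. We write $\Lambda$ for the sum of the lengths of all hops in a path.

Along a path the oscillators feel the force $j_s=g(\delta_{x^e_s}+\delta_{x^h_s})$, or $g\delta_{x_s}$ for one carrier. Up to a unitary translation, their propagator is

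$$\mathcal O=e^{W}e^{-a^\dagger(b)}e^{-t\Omega N}e^{-a(b')},\qquad W=\frac12\int_0^t\!\!\int_0^te^{-\Omega|s-s'|}\,j_s\cdot j_{s'}\,ds\,ds'.\tag{16}$$

Here $a(b)=\sum_x b_xa_x$. The vectors $b=\int_0^t e^{-\Omega(t-s)}j_sds$ and $b'=\int_0^t e^{-\Omega s}j_sds$ have norm at most $2|g|/\Omega$.

The identity $\sum_m\binom{m+n}ne^{-\Omega m}=(1-e^{-\Omega})^{-n-1}$ gives

$$\|a^\dagger(b)^ne^{-\Omega N/2}\|\le\|b\|^n\sqrt{n!}\,(1-e^{-\Omega})^{-(n+1)/2}.$$

Summing the exponential series, we find a constant $C_0\ge1$, independent of the path and its duration, such that

$$\langle\mathrm{vac}|\mathcal O|\mathrm{vac}\rangle=e^W,\qquad\|\mathcal O\|\le C_0e^W\quad(t\ge1).\tag{17}$$

This bound controls all inelastic channels at once. Completing the square in the oscillator Hamiltonian also gives $\|\mathcal O\|\le e^{4Gt}$ for all $t$. We will repeatedly use Schur's test: if the row and column sums of the norms of a kernel's entries are at most $c$, then its operator norm is at most $c$.

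If a one-carrier path is cut in two, the cross term in $W$ lies between $0$ and $g^2/\Omega^2$. Thus $\ln z_q(t)$ is superadditive and $\ln z_q(t)+g^2/\Omega^2$ is subadditive. The limit (7) therefore exists, and

$$e^{-g^2/\Omega^2}\le z_q(t)\,e^{t\mathcal E(q)}\le1.\tag{18}$$

Reflection of paths shows that $\mathcal E$ is even. Hölder's inequality shows that it is concave, hence continuous and non-increasing on $[0,\bar q]$. Since $z_0(t)$ is an expectation value of $e^{-tH_1}$ at zero momentum, $z_0(t)\le e^{-tE_p}$. Schur's test and Eq. (17) give $e^{-tE_p}\le C_0z_0(t)$. Hence $\mathcal E(0)=E_p$.

Since $W\ge0$, we also have $\mathcal E\le\mathcal E_0$, which completes the upper bound in Eq. (12). For the lower bound, note that $z_q(t)$ is generated by the zero-momentum $H_1$ with $h_n\to h_ne^{qn_\parallel}$. The Hermitian part of that operator is at least $E_p-\Delta_0+\mathcal E_0(q)$. Integration then gives Eq. (13).

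For $\epsilon\le2E_p$, let $\kappa(\epsilon)$ be the largest $q\in[0,\bar q]$ with $2\mathcal E(q)\ge\epsilon$. Then

$$S(\omega)=2\int_\omega^{2E_p}\kappa(\epsilon)\,d\epsilon .$$

For $\epsilon>2\mathcal E(\bar q)$, continuity gives $2\mathcal E(\kappa(\epsilon))=\epsilon$, so $\kappa$ is strictly decreasing there.

The main step is a decay estimate of Agmon type [12] with the exact rate $\kappa$. The Hermitian part used for (i) is too crude for this, so we propagate over a long fixed time instead. Take any real $\omega<2E_p$ and a small $\delta>0$, and put $L=(2E_p-\omega-2\delta)/F$. Let $\chi$ and $\theta$ project on $r<L$ and $r\le2\delta/F$, respectively. On the range of $\chi$ define

$$H'=\chi(H_F+A\theta)\chi,\qquad A=[\omega+4\delta-E_X]_+,\qquad B=(1-\chi)H_F\chi.$$

Choose a smooth function $p(y)$, independent of $F$ and supported in $2\delta<y<FL$, with

$$0\le p(y)\le\kappa(\omega+2\delta+y),\qquad2\int p\,dy\ge S(\omega)-9\bar q\delta.\tag{19}$$

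This is possible because $S(\omega+4\delta)\ge S(\omega)-8\bar q\delta$. Set $\rho(r)=F^{-1}\int_0^{Fr}p\,dy$ and $\rho_L=\rho(L)$. We claim that for small $F$ and all $t\ge0$,

$$\|e^{\rho}e^{-tH'}e^{-\rho}\|\le Ce^{-t(\omega+\delta)},\qquad\|Be^{-\rho}\|\le Ce^{-\rho_L},\tag{20}$$

with $C$ independent of $F$ and $t$. The second bound holds because $\rho$ has slope at most $\bar q$ and equals $\rho_L$ beyond $L$.

To prove the first, fix $\tau\ge1$ with $C_0e^{-\tau\delta}<1$, and let $K=e^\rho e^{-\tau H'}e^{-\rho}$. Each path contributes at most a constant times $e^{\bar q\Lambda}$ times its hopping weight. Since $\bar q<q_0$, paths with $\Lambda>F^{-1/3}$ contribute $o(1)$ in norm. For the same reason the kernel of $K$ decays exponentially in $R-R'$, uniformly in $F$.

Take smooth functions of $y=Fr$ with $\alpha_1^2+\alpha_2^2=1$, supported in $y\le\delta$ and $y\ge\delta/2$, respectively. Their commutators with $K$ are $O(F)$, so $K=\sum_i\alpha_iK\alpha_i+O(F)$. The Cauchy-Schwarz inequality gives

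$$\|K\|\le\max_i\|K_i\|+O(F),$$

where $K_i$ is $K$ with both endpoints restricted to the support of $\alpha_i$.

In $K_1$ we have $\rho=0$, and paths with $\Lambda\le F^{-1/3}$ remain in the range of $\theta$. Up to $o(1)$ we may therefore replace $H'$ by its restriction to that range, which is at least $E_X+A-2\delta\ge\omega+2\delta$. Thus $\|K_1\|\le e^{-\tau(\omega+2\delta)}+o(1)$.

In $K_2$ the separation is at least $\delta/2F$. On paths with $\Lambda\le F^{-1/3}$ the two carriers never visit a common cell, so $W=W^e+W^h$ and $U=o(1)$. The field and the weight $\rho$ supply the factor $\exp[\tau y+p(y)(r_\tau-r_0)+o(1)]$, where $y$ may be evaluated at either endpoint. Dropping $A\theta$ and all restrictions on the paths only increases the bound. By Eqs. (17)–(19), both row and column sums are then at most

$$C_0\sup_{0\le y\le FL}e^{\tau y}z_{p(y)}(\tau)^2+o(1)\le C_0e^{-\tau(\omega+2\delta)}+o(1).$$

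Hence $\|K\|\le e^{-\tau(\omega+\delta)}$ for small $F$. Iterating, and bounding the leftover time by the crude path estimate, proves Eq. (20).

Statement (iii) now follows. Let $\zeta=\omega+i\eta$ and $\Psi'=(\chi H_F\chi-\zeta)^{-1}\psi_0$, so that $\|\Psi'\|\le1/\eta$. We have $(H'-\zeta)\Psi'=\psi_0+A\theta\Psi'$, and the right side is supported where $\rho=0$. The Laplace transform of Eq. (20) gives $\|e^\rho\Psi'\|\le C/\eta$. The resolvent identity reads

$$(H_F-\zeta)^{-1}\psi_0=\Psi'-(H_F-\zeta)^{-1}B\Psi'.$$

Since $\Pi\Psi'=0$, we obtain $J\le C\eta^{-3}e^{-2\rho_L}$. Letting $F\to0$ and then $\delta\to0$ proves Eq. (11).

For (ii) we have $\omega<E_X$, so $A=0$ when $\delta$ is small. Let $P$ be the spectral projector on $H_F\le\omega$. The vector $\phi(s)=e^{-sH'}\psi_0$ obeys $\dot\phi=-H_F\phi+B\phi$. We integrate its $(1-P)$ component from $0$ to $t$ and its $P$ component from $t$ to infinity. The boundary term at infinity vanishes by Eq. (20), leaving

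$$\phi(t)-(1-P)e^{-tH_F}\psi_0=\int_0^t(1-P)e^{(s-t)H_F}B\phi(s)\,ds-\int_t^\infty Pe^{(s-t)H_F}B\phi(s)\,ds.\tag{21}$$

In both integrals the operator acting on $B\phi$ has norm at most $e^{(s-t)\omega}$. The right side is thus bounded by $Ce^{-t\omega-\rho_L}$. Setting $t=0$, or applying $1-\chi$, gives respectively

$$\|P\psi_0\|\le Ce^{-\rho_L},\tag{22}$$

$$\|Pe^{-tH_F}\psi_0\|\ge\|(1-\chi)e^{-tH_F}\psi_0\|-Ce^{-t\omega-\rho_L}.\tag{23}$$

Letting $F\to0$ and then $\delta\to0$ in Eq. (22) gives $\limsup F\ln\mu_F((-\infty,\omega])\le-S(\omega)$ for every real $\omega<E_X$. This is half of Eq. (10).

If $\psi_0$ is replaced by any unit vector supported in $r\le L/2$, the same argument bounds its projection by $Ce^{\rho(L/2)-\rho_L}$. States in the range of $P$ therefore have exponentially small weight in $r\le L/2$ at all times. This justifies counting them as separated pairs.

For the other half of Eq. (10) we use exponential tilting, as in the Gärtner-Ellis theorem [14]. Choose $\omega_2<\omega_1<\omega$, with $\omega_2$ above both $\omega-w$ and $2\mathcal E_0(\bar q)$. Put $Q=\kappa(\omega_1)<\bar q$. The convex function

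$$\Phi(\epsilon)=S(\epsilon)+2Q\epsilon$$

has a strict minimum at $\omega_1$, where it equals $4\int_0^Q\mathcal E\,dq$. We claim that for each $\gamma>0$ and all small $F$ there is a time $t=Q/F+O(1)$ with

$$\|(1-\chi)e^{-tH_F}\psi_0\|^2\ge e^{-[\Phi(\omega_1)+\gamma]/F}.\tag{24}$$

It suffices to keep the zero-phonon components, which are sums of positive path weights. Take $t$ to be a multiple of a large block time $\tau$. Let $\Delta r_l$ be the change of $r$ in block $l$, and put $q_l=F(t-l\tau)$. Then

$$F\int_0^tr_s\,ds=\int_0^tF(t-s)\,dr_s\ge\sum_lq_l\Delta r_l-F\tau\Lambda,\qquad W\ge\sum_l(W^e_l+W^h_l).$$

The hopping weight multiplied by $\prod_l\exp(q_l\Delta r_l+W_l^e+W_l^h)$ has total mass

$$\prod_lz_{q_l}(\tau)^2=\exp\Big[-\frac2F\int_0^Q\mathcal E_\tau\,dq+O(1)\Big],\qquad\mathcal E_\tau(q)=-\frac{\ln z_q(\tau)}\tau.$$

The function $\mathcal E_\tau$ is smooth, even and strictly concave. By Eq. (18) it tends uniformly to $\mathcal E$ as $\tau\to\infty$.

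After normalization, this weight makes the blocks independent. Their path lengths have uniformly bounded second moments, and $\Delta r_l$ has mean $-2\tau\mathcal E_\tau'(q_l)$. The Chebyshev and Kolmogorov inequalities show that, with probability tending to one, $\Lambda\le C/F$ and

$$Fr_s=2\mathcal E_\tau(Q-Fs)-2\mathcal E_\tau(Q)+o(1)\quad\text{uniformly for }0\le s\le t.\tag{25}$$

On these paths $F\tau\Lambda=O(1)$. Also $\int|U|\,ds=o(1/F)$, since $r_s\to\infty$ whenever $Fs$ stays away from zero. For large $\tau$ the final value $Fr_t$ is close to $2E_p-\omega_1>FL$, so the paths end beyond $L$. They have only $O(F^{-d})$ possible endpoints $R$. Keeping the endpoint of largest weight proves Eq. (24).

The square of the last term in Eq. (23) is at most $Ce^{-[\Phi(\omega)-9\bar q\delta]/F}$. It is negligible for small $\gamma$ and $\delta$, because $\Phi(\omega)>\Phi(\omega_1)$. Hence

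$$\int_{\epsilon\le\omega}e^{-2t\epsilon}\,d\mu_F(\epsilon)\ge e^{-[\Phi(\omega_1)+2\gamma]/F}.\tag{26}$$

Energies below $\omega_2$ cannot account for this integral. By Eq. (15) at time $\bar q/F$, the range $\epsilon<-Y$ contributes at most $e^{[C-2(\bar q-Q)Y]/F}$, which is negligible for large $Y$. Cutting $[-Y,\omega_2]$ into thin slices and applying Eq. (22) at the top of each, we bound its contribution by $e^{-[\Phi(\omega_2)-\gamma]/F}$. This is also negligible for small $\gamma$.

At least half of the integral (26) therefore comes from $(\omega_2,\omega]$, where the integrand is at most $e^{-2t\omega_2}$. It follows that

$$\liminf_{F\to0} F\ln\Gamma(\omega)\ge-S(\omega_1)-2Q(\omega_1-\omega_2)-2\gamma.$$

Sending $\gamma\to0$ and then $\omega_1,\omega_2\to\omega$ completes the proof of (ii).

It remains to establish the adiabatic limit in (iv). We first reduce the retarded interaction to a mean-field one, as Donsker and Varadhan did for the polaron ground state [15]. Constants below are independent of $\Omega$ and of $q\in[0,\bar q]$.

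Divide a one-carrier path into blocks of duration $\tau$, with $1\ll\tau\ll1/\Omega$. Let $\nu_l(x)$ be the fraction of block $l$ spent at $x$. Using $2\nu_l\cdot\nu_{l'}\le\|\nu_l\|^2+\|\nu_{l'}\|^2$ and $\|\nu_l\|\le1$, we get

$$W\le\frac{g^2\tau^2}2e^{\Omega\tau}\coth\frac{\Omega\tau}2\sum_l\|\nu_l\|^2\le\sum_l\big(G\tau\|\nu_l\|^2+C\Omega\tau^2\big).\tag{27}$$

Thus $\mathcal E(q)\ge-\tau^{-1}\ln Z-C\Omega\tau$, where $Z$ sums $\exp(qx_\parallel+G\tau\|\nu\|^2)$ with the hopping weight over paths of one block, and $x$ is the endpoint. For a large constant $C_1$, paths with $\Lambda>C_1\tau$ contribute less than $e^{-\tau\Delta_0}$ to $Z$.

For the other paths, round each $\nu(x)$ down to a multiple $\nu'(x)$ of $1/m$, with $m$ an integer. Then $\|\nu-\nu'\|^2\le1/m$. The potential $u=2G\nu'$ occupies at most $m$ cells, and

$$G\tau\|\nu\|^2\le\int_0^\tau u(x_s)\,ds-\frac{\tau\|u\|^2}{4G}+\frac{G\tau}m.\tag{28}$$

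There are at most $(C\tau)^{d(m+1)}$ choices of $u$ and $x$. Each contributes at most $e^{G\tau/m}e^{qx_\parallel}\langle x|e^{-\tau H_u}|0\rangle$, where

$$H_u=\varepsilon(k)-u(x)+\|u\|^2/4G\ge E_p.$$

The last inequality holds because $H_u$ is the average of $H_1$ in the coherent state with $\langle a_x\rangle=-u(x)/2g$.

If $u=0$, then $e^{qx_\parallel}\langle x|e^{-\tau H_u}|0\rangle\le e^{-\tau\mathcal E_0(q)}$. Otherwise let $\ell(x_\parallel)$ be the distance, measured along the field, to the nearest cell with $u\ne0$. For a large integer $D$, define $\sigma(x_\parallel)$ by $\sigma(0)=0$, with slope zero where $\ell\le2D$ and slope $q$ elsewhere. Then $|\sigma-qx_\parallel|\le4\bar qmD$. The Hermitian part $\tilde H$ of $e^\sigma H_ue^{-\sigma}$ has hopping amplitudes at most $h_n\cosh qn_\parallel$.

We bound $\tilde H$ by IMS localization [16]. Put $\beta_1=\cos\vartheta$ and $\beta_2=\sin\vartheta$, with $\vartheta=\frac\pi2\min(\ell/D,1)$. The matrix elements of $\tilde H-\sum_i\beta_i\tilde H\beta_i$ carry the factor $1-\cos(\vartheta_x-\vartheta_{x'})$, so this difference has norm $O(D^{-2})$.

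On the support of $\beta_2$ the potential $u$ vanishes, and Schur's test gives $\tilde H\ge\mathcal E_0(q)$ there. On the support of $\beta_1$ only hops longer than $D$ see any change of $\sigma$, so $\tilde H\ge E_p-O(D^{-2})$ there. Consequently

$$e^{qx_\parallel}\langle x|e^{-\tau H_u}|0\rangle\le\exp\big[4\bar qmD-\tau\min\{E_p,\mathcal E_0(q)\}+C\tau D^{-2}\big].$$

Collecting the errors, we find

$$\mathcal E(q)\ge\min\{E_p,\mathcal E_0(q)\}-C\Big[\Omega\tau+\frac1m+\frac1{D^2}+\frac{m(D+\ln\tau)}\tau\Big].\tag{29}$$

With $m=D^2$, $\tau=D^5$ and $D\simeq\Omega^{-1/7}$, the bracket is $O(\Omega^{2/7})$. Together with Eq. (12), this completes the proof of (iv).

To summarize, the polaron photocurrent of the model (4) below the absorption edge obeys $\ln I\simeq-S(\omega)/eE$, with $S$ given exactly by Eq. (8). For a polymer chain in the adiabatic limit this becomes Eq. (14). No law $\ln I\sim-E^{-a}$ with $a<1$ can hold as $E\to0$ at any of the frequencies considered below $2E_p$, in any dimension. Between $E_X$ and $2E_p$ we have proved only the upper bound (11). Solitons, bipolarons and thermal activation lie outside the model.

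For experiments, the slope of $\ln I$ against $1/E$ in Eq. (14) differs from the rigid-lattice slope by a frequency-independent amount that measures the polaron binding energy. The size of the bound (9) also indicates that the PDA photocurrent at 0.8 eV needs an explanation other than intrinsic tunnelling into polaron pairs.

---

[1] W. Franz, Z. Naturforsch. **13a**, 484 (1958); L. V. Keldysh, Sov. Phys. JETP **7**, 788 (1958).

[2] A. J. Heeger, S. Kivelson, J. R. Schrieffer and W.-P. Su, Rev. Mod. Phys. **60**, 781 (1988).

[3] J. P. Sethna and S. Kivelson, Phys. Rev. B **26**, 3513 (1982).

[4] S. I. Matveenko and S. Brazovskii, arXiv:cond-mat/0101278; arXiv:cond-mat/0510257.

[5] B. Horovitz and E. Pazy, Europhys. Lett. **65**, 386 (2004); arXiv:cond-mat/0304522.

[6] V. Karpus and V. I. Perel, Sov. Phys. JETP **64**, 1376 (1986); S. D. Ganichev, I. N. Yassievich and W. Prettl, Semicond. Sci. Technol. **11**, 679 (1996).

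[7] K. Yonemitsu, J. Zhong and H.-B. Schüttler, arXiv:cond-mat/9805320.

[8] H. Fehske, G. Wellein and A. R. Bishop, arXiv:1008.1864.

[9] T. Oka and H. Aoki, Phys. Rev. B **81**, 033103 (2010); T. Oka, arXiv:1105.3145.

[10] T. Holstein, Ann. Phys. (N.Y.) **8**, 325 (1959).

[11] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996); D. Ioffe and Y. Velenik, arXiv:1104.4615.

[12] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973); S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[13] R. P. Feynman, Phys. Rev. **97**, 660 (1955).

[14] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Sec. 2.3.

[15] M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. **36**, 505 (1983).

[16] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Sec. 3.1.
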